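\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bk{{\Bbbk}}
\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand\aff{\operatorname{aff}}
\newcommand\red{\operatorname{red}}
\newcommand\id{\operatorname{id}}
\newcommand\pr{\operatorname{pr}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\Frac{\operatorname{Frac}}

\title{The structure of monoid schemes over a field}
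\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Chevalley's structure theorem to monoid schemes that need
not be of finite type. Over any field, a connected monoid scheme is
affine over an abelian variety if and only if it is quasi-compact and
quasi-separated. The main step is an extension to monoids of Perrin's
approximation theorem for group schemes. For normal monoid schemes, we
also obtain a structure theorem with no finiteness assumption at all.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field, Chevalley's theorem presents a
smooth connected algebraic group $G$ as an extension of an abelian
variety $\cA(G)$ by a smooth connected affine group $G_{\aff}$.
Brion and Rittatore \cite[Thm.~1.1]{BR07} carried this over to a
normal irreducible algebraic monoid $M$ with unit group $G$: the
quotient map $\alpha_G : G \to \cA(G)$ extends to an affine
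homomorphism on $M$, with normal irreducible fibers. Brion then showed
that every irreducible algebraic monoid has an affine homomorphism
onto an abelian variety; see \cite[Thm.~3.2.1]{Br08} for
characteristic zero, and \cite[Sec.~3]{Br14} for any characteristic
and for perfect fields.

These results concern varieties. For groups, finiteness is not needed:
by work of Perrin \cite{Pe75,Pe76}, completed on this point in
\cite{RAF18}, every connected group scheme over a field is an
extension of an abelian variety by an affine group scheme. In this
note we determine exactly how far this holds for monoids.

We work over an arbitrary field $\bk$. Schemes, morphisms and products
are taken over $\bk$, and \emph{qcqs} stands for quasi-compact and
quasi-separated. A \emph{monoid scheme} is a scheme $M$ with an
associative product $M \times M \to M$ and an identity $1 \in M(\bk)$.
Its \emph{unit group} $G = G(M)$ is the closed subscheme
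$\{xy = yx = 1\}$ of $M \times M$; the first projection $G \to M$ is a
monomorphism. We call a morphism $\alpha$ from $M$ to an abelian
variety $A$ \emph{almost multiplicative} if $\alpha(1) = 0$ and the
\emph{defect}
$$
M \times M \to A, \quad (x,y) \mapsto \alpha(xy) - \alpha(x) - \alpha(y)
$$
sends the underlying topological space to the origin.

Our main result is the following.

\begin{theorem}\label{thm:main}
For a connected monoid scheme $M$ over a field $\bk$, the following
conditions are equivalent:
\begin{enumerate}
\item[(i)] $M$ is quasi-compact and quasi-separated.
\item[(ii)] $M$ is a filtered inverse limit of connected
quasi-projective monoid schemes, with affine, schematically dominant
transition homomorphisms.
\item[(iii)] There is an affine morphism $\alpha : M \to A$ to an
abelian variety.
\end{enumerate}
If they hold, $\alpha$ may be chosen surjective and almost
multiplicative. If moreover $\bk$ has positive characteristic, or $M$
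is reduced, or $M$ is commutative, then $\alpha$ may be chosen to be a
surjective homomorphism.
\end{theorem}

In the last three cases, $M$ is thus an extension of $A$ by the affine
monoid scheme $\alpha^{-1}(0)$. Both conditions in (i) are automatic
for connected group schemes, but neither is for monoids (Examples
\ref{ex:qc} and \ref{ex:qs}). The restriction in the last assertion is
also necessary, even for irreducible monoid schemes of finite type
(Example \ref{ex:defect}).

The finer conclusions of \cite{BR07} hold in still greater generality.
Let $\bk$ be algebraically closed, and $G$ an integral quasi-compact
group scheme. By \cite{Pe76}, $G = \varprojlim G_i$, where the $G_i$
are smooth connected algebraic groups and the transition maps are
affine and faithfully flat. These maps induce isogenies between the
$\cA(G_i)$. Hence $\cA(G) := \varprojlim \cA(G_i)$ is a quasi-compact
group scheme, and we obtain a faithfully flat affine homomorphism
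$\alpha_G : G \to \cA(G)$ with kernel
$G_{\aff} := \varprojlim (G_i)_{\aff}$.

\begin{theorem}\label{thm:normal}
Let $M$ be any integral monoid scheme over an algebraically closed
field, and $G$ its unit group.

\smallskip\noindent
{\rm (i)} $M$ is separated, $G$ is integral and quasi-compact, and
$G \to M$ is a flat monomorphism. In particular, $G$ is dense in $M$.

\smallskip\noindent
{\rm (ii)} If $M$ is normal, then $\alpha_G$ extends to a faithfully
flat homomorphism $\alpha_M : M \to \cA(G)$ with normal integral
fibers. The fiber at $0$ is the closure $M_{\aff}$ of $G_{\aff}$, and
$M \cong G \times^{G_{\aff}} M_{\aff}$.

\smallskip\noindent
{\rm (iii)} In {\rm (ii)}, $\alpha_M$ is affine if and only if $M$ is
quasi-compact.
\end{theorem}

Quotients are taken in the fpqc topology. For $M$ of finite type, this
is the theorem of Brion and Rittatore.

The main new ingredient is Theorem \ref{thm:approx}: every qcqs monoid
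or semigroup scheme, connected or not, is a limit of ones of finite
type. This is classical for affine schemes, and is Perrin's theorem
for groups. Perrin divides by normal subgroups, which are not
available for monoids. We start instead from the noetherian
approximation of the underlying scheme, due to Thomason and Trobaugh
\cite{TT90}, and adjoin ``matrix coefficients'' to it. In finite type,
reducible and non-reduced monoids are then handled by contracting them
onto a group, with the help of \cite{Ri07,BR07}. Theorem
\ref{thm:normal}(ii) also relies on a theorem of Brion \cite{Br10} on
almost homogeneous varieties.

Section 2 gives consequences of the two theorems, and the examples.
Section 3 contains preliminary results, notably on the approximation
of actions. Theorem \ref{thm:main} is proved in Section 4, and Theorem
\ref{thm:normal} in Section 5.

\section{Some applications and examples}

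Abelian varieties are projective, so Theorem \ref{thm:main} yields:

\begin{corollary}
Every connected qcqs monoid scheme is separated and carries an ample
invertible sheaf. \qed
\end{corollary}

\begin{corollary}
Every connected qcqs monoid scheme with a zero element is affine.
\end{corollary}

\begin{proof}
Take $\alpha$ affine, surjective and almost multiplicative, and let $z$
be the zero. Then $\alpha(x) + \alpha(z) = \alpha(z)$ for every point
$x$ with values in a field. Hence $A = 0$.
\end{proof}

The next statement frees the results of \cite{Br14} and \cite{Ri07} on
irreducible monoids from the assumption of finite type.

\begin{corollary}
Let $M$ be a quasi-compact integral monoid scheme over an
algebraically closed field, with unit group $G$. Then
$M \cong G \times^H N$, where $N$ is an affine closed submonoid with
unit group $H$, and $G/H$ is an abelian variety. Moreover, $M$ is
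affine if and only if $G$ is.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:normal}(i), $M$ is qcqs. So there is an affine
surjective homomorphism $\alpha : M \to A$; put $N := \alpha^{-1}(0)$.
The restriction $\alpha\vert_G$ is dominant and factors through some
$G_i$, hence is faithfully flat. Its kernel is $H = G(N)$. The map
$(g,n) \mapsto (g,gn)$ identifies $G \times N$ with $G \times_A M$,
which gives the first assertion. If $G$ is affine, then so is $G_i$
for large $i$, whence $A = 0$. The converse holds because $G$ is closed
in $M \times M$.
\end{proof}

The following three examples show that the theorems are sharp.

\begin{example}\label{ex:qc}
Let $M := \Proj \bk[a_0,a_1,a_2,\dots]$, where each $a_n$ has degree
$1$. We view $M$ as the space of non-zero power series $\sum a_n u^n$
up to scalars. Power series over a field form a domain, so their
product defines a morphism $M \times M \to M$. This makes $M$ a normal,
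integral, separated, commutative monoid scheme. Its unit group
$\{a_0 \neq 0\}$ is affine. But $M$ contains projective lines, and every
morphism to an abelian variety contracts them. So no such morphism is
affine.
\end{example}

\begin{example}\label{ex:qs}
In $\Spec \bk[t_1,t_2,\dots]$ with coordinatewise product, the
equations $(1-t_m)t_n = 0$ for $m<n$ define a closed submonoid $N$.
Its points with values in a field are the sequences
$(1,\dots,1,t,0,0,\dots)$ and the identity $1 = (1,1,\dots)$. The open
subscheme $U := N \setminus \{1\}$ is an ideal. It is a chain of affine
lines, hence connected. It is dense, since a polynomial involves only
finitely many variables.

Glue the two components of $N \times \mathbb Z/2\mathbb Z$ along $U$.
As $U$ is an ideal, the product descends to the resulting scheme $M$.
Then $M$ is a connected, quasi-compact, commutative monoid scheme with
zero. It is not separated, so it is not affine over an abelian variety.
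\end{example}

\begin{example}\label{ex:defect}
Let $\bk$ have characteristic zero. Let $E$ be an elliptic curve, and
$\exp$ an isomorphism from the formal additive group to the formal
group of $E$. Put
$$
M := \Spec \bk[t,x,y]/(tx,ty,x^2,y^2) \times E,
$$
with product
$$
(t,x,y;g)(t',x',y';g') = \bigl(tt',\, x+tx',\, y'+yt';\,
g+g'+\exp(yx')\bigr).
$$
The four equations are preserved, and $(yx')^2 = 0$, so this is well
defined. Associativity follows from that of the product of the matrices
$$
\begin{pmatrix} 1 & y & z \\ 0 & t & x \\ 0 & 0 & 1 \end{pmatrix}.
$$
Thus $M$ is a monoid scheme of finite type, with
$M_{\red} = \bA^1 \times E$.

Over $R = \bk[x,y]/(x^2,y^2)$, the points $f = (0,x,0;0)$ and
$f' = (0,0,y;0)$ are idempotent, and $f'f = (0,0,0;\exp(yx))$. Any
homomorphism $\beta$ from $M$ to an abelian variety kills $f$ and $f'$,
hence $f'f$. So its kernel on the subgroup $\{(0,0,0)\} \times E$
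contains a non-trivial infinitesimal point. In characteristic zero,
this forces $\beta$ to contract that elliptic curve. Therefore $\beta$
is not affine.
\end{example}

\section{Auxiliary results}

Let $X$ be a qcqs scheme. A \emph{model} of $X$ is an affine,
schematically dominant morphism $p : X \to X_0$, where $X_0$ is of
finite type. Models exist, and $X_0$ may be taken separated if $X$ is
\cite[C.7, C.9]{TT90}. The models \emph{above} $X_0$ are the spectra of
the finitely generated quasi-coherent subalgebras of $p_* \cO_X$. They
form a filtered system $(X_i)$ with affine transition maps and limit
$X$.

We write identities between morphisms in terms of points with values
in arbitrary schemes. If $x$ is a point of $X$, or of a model above
$X_i$, then $[x]_i$ denotes its image in $X_i$. For any qcqs scheme $T$
we have $T \times X^n = \varprojlim T \times X_i^n$, and the projections
are schematically dominant because $\bk$ is a field. This has two
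consequences (see \cite[8.13.1]{EGA} for the first).

\smallskip\noindent
(L1) A morphism from $T \times X^n$ to a scheme of finite type factors
through $T \times X_i^n$ for large $i$. Two factorizations agree after
increasing $i$.

\smallskip\noindent
(L2) Two morphisms $T \times X_i^n \to Y'$ are equal if they agree on
$T \times X^n$ and have the same composite with some affine morphism
$Y' \to Y$.

\smallskip

We first construct an algebra of coefficients. A construction of the
same kind, for pure morphisms of finite presentation, appears in Rydh's
work on the approximation of stacks \cite{Ry23}.

\begin{lemma}\label{lem:coeff}
Let $p : X \to X'$ be a model, $\cB := p_* \cO_X$, and $T$ a qcqs
scheme. Let $v : Y' \to Y$ be an affine morphism of schemes of finite
type. Let $\varphi : T \times X \to Y'$ and
$\varphi' : T \times X' \to Y$ satisfy
$v \circ \varphi = \varphi' \circ (\id \times p)$.

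Then there is a finitely generated quasi-coherent subalgebra
$\cC \subseteq \cB$ with the following property: for any quasi-coherent
subalgebra $\cC' \subseteq \cB$, the map $\varphi$ factors through a
$Y$-morphism $T \times \Spec \cC' \to Y'$ if and only if
$\cC \subseteq \cC'$.
\end{lemma}

\begin{proof}
Let $\pr : T \times X' \to X'$ be the projection. Then $\varphi$
corresponds to a homomorphism of algebras
$\varphi'^* v_* \cO_{Y'} \to \pr^* \cB$. Choose a coherent submodule
that generates the algebra $v_* \cO_{Y'}$, and let
$\cE \subseteq \pr^* \cB$ be the image of its pull-back. The
factorization exists exactly when $\cE \subseteq \pr^* \cC'$.

Cover $T$ by finitely many affine open subsets $T_j = \Spec R_j$. For
$U \subseteq X'$ affine open, $\cE(T_j \times U)$ is a finitely
generated $R_j \otimes \cO(U)$-submodule of $R_j \otimes \cB(U)$. Let
$\cF(U) \subseteq \cB(U)$ be spanned by the elements
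$(\lambda \otimes \id)(s)$, for all $j$, all $s \in \cE(T_j \times U)$
and all $\bk$-linear forms $\lambda$ on $R_j$. This is the
$\cO(U)$-module generated by the coefficients, in bases of the $R_j$,
of finitely many generators. Its formation commutes with localization,
so we get a coherent subsheaf $\cF \subseteq \cB$. By construction,
$\cE \subseteq \pr^* \cC'$ if and only if $\cF \subseteq \cC'$. Take
for $\cC$ the subalgebra generated by $\cF$.
\end{proof}

One application of this lemma suffices to make a model equivariant.

\begin{proposition}\label{prop:action}
Let a qcqs monoid scheme $M$ act on a qcqs scheme $X$. Let $X_1$ be a
model above $X_0$, and $a_1 : M \times X_1 \to X_0$ a morphism such that
$a_1(m,[x]_1) = [mx]_0$. Then there is a model $h : X \to Z$ above
$X_1$, and an action of $M$ on $Z$, such that $h$ is equivariant and
$[mz]_0 = a_1(m,[z]_1)$.

In particular, there is an equivariant model above any given model.
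\end{proposition}

\begin{proof}
By (L1), there are a model $X_2$ above $X_1$ and a morphism
$a_2 : M \times X_2 \to X_1$ with $a_2(m,[x]_2) = [mx]_1$. The
identities
\begin{equation}\label{eqn:three}
\begin{gathered}
{[a_2(m,y)]_0} = a_1(m,[y]_1), \qquad a_1(1,[y]_1) = [y]_0, \\
a_1(m',a_2(m,y)) = a_1(m'm,[y]_1)
\end{gathered}
\end{equation}
hold when $y$ comes from $X$. By (L1) again, we may enlarge $X_2$ so
that they hold for all points $y$ of $X_2$.

Apply Lemma \ref{lem:coeff} to $X' = X_2$, $T = M$, the transition map
$v : X_2 \to X_1$, and the morphisms $\varphi(m,x) := [mx]_2$ and
$\varphi' := a_2$. We obtain algebras $\cC \subseteq \cB$ on $X_2$, a
model $h : X \to Z := \Spec \cC$, and a morphism
$b : M \times Z \to X_2$ such that
$$
b(m,h(x)) = [mx]_2, \qquad [b(m,z)]_1 = a_2(m,[z]_2).
$$
We have
\begin{equation}\label{eqn:assoc}
a_2(m',b(m,z)) = a_2(m'm,[z]_2) = [b(m'm,z)]_1.
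\end{equation}
Indeed, the first two terms agree when $z$ comes from $X$, and by
(\ref{eqn:three}) both project to $a_1(m'm,[z]_1)$ in $X_0$. So (L2)
applies.

The action gives a homomorphism of $\cO_{X_2}$-algebras
$$
\cB \to \varphi_* \cO_{M \times X}, \quad f \mapsto f(mx),
$$
whose target contains $b_* \cO_{M \times Z}$. Let $\cC'$ be the preimage
of $b_* \cO_{M \times Z}$. It is a quasi-coherent subalgebra of $\cB$,
since $b$ and $\varphi$ are qcqs. We claim that $\cC \subseteq \cC'$.

Flat base change along $\pr : M \times X_2 \to X_2$ describes
$\pr^* \cC'$ as follows. A section $F(m',x)$ of $\pr^* \cB$ over an open
subset $\Omega \subseteq M \times X_2$ lies in $\pr^* \cC'$ if and only
if $F(m',mx)$ is the pull-back of a regular function on
$$
(\id \times b)^{-1}(\Omega) \subseteq M \times M \times Z.
$$
Now let $W \subseteq X_1$ be open, and $\psi \in \cO(v^{-1}(W))$. Take
$\Omega := a_2^{-1}(W)$ and $F := \psi \circ \varphi$. By
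(\ref{eqn:assoc}), $(\id \times b)^{-1}(\Omega)$ is the open subset where
$b(m'm,z)$ lies in $v^{-1}(W)$. Hence $\psi(b(m'm,z))$ is regular on it,
and its pull-back is $\psi([m'mx]_2) = F(m',mx)$. So every such $F$ lies
in $\pr^* \cC'$. This means that $\varphi$ factors through an
$X_1$-morphism $M \times \Spec \cC' \to X_2$, and Lemma \ref{lem:coeff}
gives the claim.

The resulting homomorphism $\cC \to b_* \cO_{M \times Z}$ defines a
morphism $M \times Z \to Z$, $(m,z) \mapsto mz$, with
$m\,h(x) = h(mx)$ and $[mz]_2 = b(m,z)$. Then
$[m'(mz)]_1 = [(m'm)z]_1$ by (\ref{eqn:assoc}). Also,
$[mz]_0 = a_1(m,[z]_1)$ and $[1z]_0 = [z]_0$ by (\ref{eqn:three}). So
this morphism is an action, by (L2). The last assertion follows because
(L1) provides $X_1$ and $a_1$ for any $X_0$.
\end{proof}

We turn to units. For varieties, the next lemma is due to Rittatore
and Brion; see \cite[Sec.~2.2]{Br14}.

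\begin{lemma}\label{lem:open}
If $M$ is a monoid scheme of finite type, then $G(M) \to M$ is an open
immersion.
\end{lemma}

\begin{proof}
Let $x \in M(R)$ be invertible modulo a nilpotent ideal of $R$. Left
and right multiplication by $x$ are endomorphisms of the flat
$R$-scheme $M_R$, and are isomorphisms modulo that ideal. Hence they
are isomorphisms, and $x$ is invertible. So the monomorphism
$G(M) \to M$ is \'etale.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $\bk$ be algebraically closed. If the generic point of an integral
monoid scheme $M$ is a unit, then $M$ is separated.
\end{lemma}

\begin{proof}
We may extend $\bk$ to any algebraically closed field. This preserves
the hypothesis, and commutes with taking the closure of the diagonal,
since the projection is open. So it suffices to show that $x = y$ for
every rational point $(x,y)$ of that closure.

Let $U$ be an affine neighborhood of $xy$. The conditions $uxv \in U$
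and $uyv \in U$ define open subsets of $M \times M$, which contain
$(u,v) = (1,y)$ and $(x,1)$ respectively. So both contain the generic
point. After extending $\bk$, we thus find units $u,v \in M(\bk)$ such
that $x$ and $y$ lie in $u^{-1} U v^{-1}$. This open subscheme is
separated, whence $x = y$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $\bk$ be algebraically closed, and $M$ a connected monoid scheme of
finite type which is not a group. Then there is a homomorphism
$\lambda$ from the multiplicative monoid $\bA^1$ to $M$ with
$\lambda(0) \neq 1$.
\end{lemma}

\begin{proof}
The open subset $G(M)$ is not closed, since $M$ is connected. It is a
finite union of translates of $G' := G(M)^0_{\red}$, so $G'$ differs
from its closure $M'$. With its reduced structure, $M'$ is an integral
monoid with unit group $G'$. It is a variety by Lemma \ref{lem:sep}.
Let $N$ be the closure of $H := G'_{\aff}$ in $M'$. Then $N$ has unit
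group $H$ and $M' = G'N$ \cite[Sec.~1 and Lem.~3.5]{BR07}. Hence
$N \neq H$, and $N$ is affine by \cite[Thm.~5]{Ri07}.

Embed $N$ as a closed submonoid of a matrix monoid, so that a Borel
subgroup $B \subseteq H$ is triangular and a maximal torus
$T \subseteq B$ is diagonal. As $H/B$ is complete, $N = H \overline B$.
So $\overline B \neq B$, that is, $\overline B$ contains a singular
matrix. Its diagonal part lies in $\overline T \setminus T$. Therefore
some one-parameter subgroup of $T$ has a limit in the boundary of the
affine toric variety $\overline T$. It extends to the required
$\lambda$.
\end{proof}

The last lemma is a form of the affineness of attractors over fixed
loci, due to Hesselink \cite{He81} and, in general, to Drinfeld
\cite{Dr13}. We include a direct proof, which does not assume
separatedness.

\begin{lemma}\label{lem:contract}
Let the multiplicative monoid $\bA^1$ act on a scheme $X$ of finite
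type, and let $X^0$ be the locally closed subscheme
$\{0 \cdot x = x\}$. Then $q : X \to X^0$, $x \mapsto 0 \cdot x$, is
affine.
\end{lemma}

\begin{proof}
Since $q$ is invariant, we may assume that $X^0$ is affine, and we must
show that $X$ is affine. The infinitesimal neighborhoods of $X^0$ in
$X$ are then affine too. Let $a,p : \bA^1 \times X \to X$ be the action
and the projection, and $t$ the coordinate on $\bA^1$.

Let $\cF$ be a $\bG_m$-linearized coherent sheaf on $X$. After
multiplication by a power of $t$, the linearization extends to a map
$a^* \cF \to p^* \cF$ on $\bA^1 \times X$. We obtain
$$
\theta : H^1(X,\cF) \to H^1(\bA^1 \times X, p^* \cF)
= \bk[t] \otimes H^1(X,\cF),
$$
whose value at $t = 1$ is the identity. For every $n$, the action maps
$\Spec \bk[t]/(t^n) \times X$ into an infinitesimal neighborhood of
$X^0$. As the latter is affine, $\theta$ vanishes modulo $t^n$. Hence
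$\theta = 0$, and $H^1(X,\cF) = 0$.

The same vanishing follows for linearized quasi-coherent sheaves, which
are filtered unions of linearized coherent ones
\cite[Prop.~15.4]{LMB00}. Now restrict $a$ and $p$ to $\bG_m \times X$,
where both are affine. For any quasi-coherent sheaf $\cE$ on $X$, the
sheaf $a_* p^* \cE$ is linearized, so
$$
0 = H^1(X,a_* p^* \cE) = \bk[t,t^{-1}] \otimes H^1(X,\cE).
$$
By Serre's criterion, $X$ is affine.
\end{proof}

\section{Proof of the main result}

We first prove the approximation theorem, in which connectedness plays
no role.

\begin{theorem}\label{thm:approx}
Every qcqs monoid scheme over a field is a filtered inverse limit of
monoid schemes of finite type, with affine, schematically dominant
transition homomorphisms. The same holds for semigroup schemes.
\end{theorem}

\begin{proof}
1) Let $M$ be a qcqs monoid scheme. Choose a model $M_0$, a model $M_1$
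above it, and $\mu_1 : M_1 \times M_1 \to M_0$ such that
$\mu_1([x]_1,[y]_1) = [xy]_0$. Call a model $h : M \to Z$ above $M_1$
\emph{multiplicative} if there is a morphism $\mu_Z : Z \times Z \to Z$
with
$$
\mu_Z(h(x),h(y)) = h(xy), \qquad [\mu_Z(z,z')]_0 = \mu_1([z]_1,[z']_1).
$$
By (L2), $\mu_Z$ is unique, and the transition maps between
multiplicative models preserve these products.

2) We show that there is a multiplicative model above any model $M_2$
that lies above $M_1$. After enlarging $M_2$, (L1) gives a morphism
$c : M \times M_2 \times M \to M_0$ such that
$c(u,[x]_2,v) = [uxv]_0$ and
$$
c(u,y,1) = \mu_1([u]_1,[y]_1), \qquad c(1,y,v) = \mu_1([y]_1,[v]_1).
$$
Apply Proposition \ref{prop:action} to $c$ and the two-sided action of
$M \times M^{\mathrm{op}}$ on $M$. We get a model $h : M \to Z$ above
$M_2$, on which $M$ acts on both sides.

View $Z \times Z$, and all schemes over it, as $M_0$-schemes via
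$\mu_1$. The morphism $(x,y) \mapsto h(xy)$ then factors through
$M_0$-morphisms
$$
M \times Z \to Z \quad \text{and} \quad Z \times M \to Z.
$$
Put $\cB := h_* \cO_M$. Since $Z$ is affine over $M_0$, the morphism
$(x,y) \mapsto h(xy)$ is given by a homomorphism of
$\cO_{Z \times Z}$-algebras with values in $\cB \boxtimes \cB$. The two
factorizations say that its image lies in
$$
(\cB \boxtimes \cO_Z) \cap (\cO_Z \boxtimes \cB) = \cO_{Z \times Z}.
$$
This equality is checked on products of affine open subsets, where it
is linear algebra over $\bk$. Thus $Z$ is multiplicative.

3) Fix a multiplicative model $Z$. Compose the two sides of the
associativity and identity axioms for $(Z,\mu_Z,h(1))$ with $Z \to M_0$.
The resulting pairs of morphisms agree on $M^3$, respectively on $M$.
By (L1), they agree on $Z'^3$, respectively on $Z'$, for all
sufficiently large $Z'$. If such a $Z'$ is multiplicative, then the
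axioms for $\mu_{Z'}$ hold after projection to $M_0$, and so they hold
by (L2). These models form a cofinal system, which proves the theorem
for monoids.

4) For a semigroup scheme $S$, adjoin an identity to get
$M = S \sqcup \Spec \bk$, and start from a model
$M_0 = S_0 \sqcup \Spec \bk$. The monoids constructed above have the
form $S_i \sqcup \Spec \bk$. Each $S_i$ is a subsemigroup, because
$S \times S$ has dense image in $S_i \times S_i$.
\end{proof}

Next we treat the terms of such a limit. Even when $M$ is reduced they
may be reducible, so the results of \cite{Br14} do not suffice.

\begin{proposition}\label{prop:finite}
Let $M$ be a connected monoid scheme of finite type.

\smallskip\noindent
{\rm (i)} For any almost multiplicative morphism $\beta : M \to A'$ to
an abelian variety, $\beta(M(\bar\bk))$ is the set of $\bar\bk$-points
of an abelian subvariety of $A'$.

\smallskip\noindent
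{\rm (ii)} There is an affine, surjective, almost multiplicative
morphism from $M$ to an abelian variety. It may be chosen to be a
homomorphism in each of the three cases of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
1) Assume first that $\bk$ is algebraically closed. We construct
idempotents $e_0 = 1, e_1, \dots$ as follows. The locally closed
subscheme $e_i M e_i := \{x = e_i x e_i\}$ is a monoid scheme with
identity $e_i$. It is a retract of $M$, hence connected. If it is not a
group, take $\lambda_i : \bA^1 \to e_i M e_i$ as in Lemma
\ref{lem:line}, and put $e_{i+1} := \lambda_i(0)$. Lemma
\ref{lem:contract}, applied to the action
$t \cdot x = \lambda_i(t) x \lambda_i(t)$, shows that
$$
e_i M e_i \to e_{i+1} M e_{i+1}, \quad x \mapsto e_{i+1} x e_{i+1}
$$
is affine.

The unit group of $e_i M e_i$ is open in the closure of $e_i M e_i$,
and does not meet $e_{i+1} M e_{i+1}$. So these closures decrease
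strictly, and the process stops. We obtain an idempotent $e$ such that
$H := eMe$ is a connected group scheme of finite type, and the map
$M \to H$, $x \mapsto exe$, is affine.

2) There is an affine surjective homomorphism $\pi$ from $H$ to an
abelian variety $A$: apply Chevalley's theorem to $H$ in characteristic
zero, and otherwise to its smooth quotient by a Frobenius kernel. Put
$\alpha(x) := \pi(exe)$. This morphism is affine, and it is a
homomorphism if $M$ is commutative.

For $x,y \in M(\bk)$, each morphism $\bA^1 \to A$,
$t \mapsto \alpha(x \lambda_i(t) y)$, is constant. Hence
$$
\alpha(xy) = \alpha(x e_1 y) = \dots = \alpha(xey)
= \pi(exe \cdot eye) = \alpha(x) + \alpha(y).
$$
So $\alpha$ is almost multiplicative.

3) Now let $\bk$ be arbitrary. As $M$ has a rational point, it is
geometrically connected, so the previous steps apply to $M_{\bar\bk}$.

To prove (i), note that $\beta$ is multiplicative on $M(\bar\bk)$. Thus
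$\beta(e) = 0$ and $\beta(M(\bar\bk)) = \beta(H_{\red}(\bar\bk))$. This
is an abelian subvariety of $A'_{\bar\bk}$, stable under
$\operatorname{Aut}(\bar\bk/\bk)$. It is defined over $\bk$, since
abelian subvarieties descend along purely inseparable extensions
\cite[Sec.~3]{Co06}.

4) The morphism $\alpha$ of Step 2 is defined over a finite extension
$\bk'$ of $\bk$. Its defect factors through an infinitesimal
neighborhood of the origin.

Suppose that $\bk$ has characteristic $p>0$. For large $n$, the iterated
relative Frobenius $F_A^n : A \to A^{(p^n)}$ kills that neighborhood, so
$$
F_A^n \circ \alpha = \alpha^{(p^n)} \circ F_M^n
$$
is an affine homomorphism. Also for large $n$, the $p^n$-th power map of
$\bk'$ takes values in the maximal separable subextension of
$\bk'/\bk$. Then $A^{(p^n)}$ and $\alpha^{(p^n)}$ are defined over that
subextension, while $F_M^n$ is defined over $\bk$.

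So we may assume in all cases that $\bk'/\bk$ is separable, and that
$\alpha$ is a homomorphism if the characteristic is positive or $M$ is
commutative. If $M$ is reduced and the characteristic is zero, then
$(M \times M)_{\bk'}$ is reduced, and the defect vanishes as well.

5) The Weil restriction $A' := R_{\bk'/\bk}(A)$ is an abelian variety,
and $\alpha$ corresponds to a morphism $\beta : M \to A'$. Over
$\bar\bk$, the components of $\beta$ are the conjugates of $\alpha$.
Hence $\beta$ is affine and almost multiplicative, and it is a
homomorphism if $\alpha$ is.

Let $B \subseteq A'$ be the abelian subvariety given by (i). By
Poincar\'e's reducibility theorem, some homomorphism $r : A' \to B$
restricts to an isogeny of $B$. Then $r \circ \beta$ is surjective. On
$(M_{\bar\bk})_{\red}$ it is an affine morphism to $B_{\bar\bk}$
followed by that isogeny. So $r \circ \beta$ is affine, and (ii) is
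proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i), and write $M = \varprojlim M_i$ as in Theorem
\ref{thm:approx}. Each $M_i$ is connected, since $M$ has dense image in
it. By Proposition \ref{prop:finite} it is quasi-projective, which gives
(ii). Under (ii), the projections $M \to M_i$ are affine, so the same
proposition gives (iii). Clearly (iii) implies (i).

For the remaining assertions, fix an index $0$. If $M$ is reduced or
commutative, then so is $M_0$, because $M \to M_0$ is schematically
dominant and $M_0$ is separated. Choose $\alpha_0 : M_0 \to A$ as in
Proposition \ref{prop:finite}(ii), and let $\alpha_i$ and $\alpha$ be
its pull-backs to $M_i$ and $M$. Only the surjectivity of $\alpha$
remains to be checked. Each $\alpha_i$ is dominant, hence surjective by
Proposition \ref{prop:finite}(i). So every fiber of $\alpha$ is a
filtered limit of non-empty affine schemes, and is non-empty.
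\end{proof}

\section{Integral and normal monoid schemes}

In this section $\bk$ is algebraically closed, and $M$ is an arbitrary
integral monoid scheme. Let $\eta$ be its generic point, $K$ its
function field, and $\cO := \cO_{M,1}$.

The unit group need not be open, as an infinite product of copies of
$\bA^1$ shows. The following result replaces Lemma \ref{lem:open}. The
idea of exhausting $K$ by function fields of algebraic groups comes
from Perrin's treatment of integral group schemes
\cite[Chap.~III]{Pe75}.

\begin{proposition}\label{prop:local}
The canonical point $\xi \in M(\cO)$ is a unit.
\end{proposition}

\begin{proof}
For extension fields $E,F$ of $\bk$, put $E * F := \Frac(E \otimes F)$.
The product induces an embedding $\Delta : K \to K * K$,
$f \mapsto f(xy)$. We use two elementary facts.

(a) If $R \to R'$ is a flat local homomorphism of local domains, then
$R' \cap \Frac(R) = R$.

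(b) For $f \in E * F$, there is a smallest intermediate field
$\bk \subseteq L \subseteq F$ with $f \in E * L$. This
\emph{coefficient field} is finitely generated, and does not change when
$F$ is enlarged. Indeed, choose a transcendence basis $s$ of $E$ and a
basis $(w_j)$ of $E$ over $\bk(s)$. Write $f = \sum w_j P_j/Q_j$, where
$P_j,Q_j \in F[s]$ are coprime and some coefficient of $Q_j$ is $1$.
Then $L$ is generated by the coefficients of the $P_j$ and $Q_j$.

\smallskip

1) For a finite set $\Phi \subset K$, let $L = L_\Phi$ be generated by
the coefficient fields, with respect to $x$, of the functions $f(uxv)$,
$f \in \Phi$. We claim that
$$
\Phi \subset L \quad \text{and} \quad \Delta(L) \subseteq L * L.
$$
The function $f(uxv)$ is regular at the point $(1,\eta,1)$ of
$M \times \Spec K \times M$, with value $f$. By (a), it is regular at
the image of that point in $M \times \Spec L \times M$, where the
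residue field is $L$. So $f \in L$.

By (b), the coefficient fields of the $f(uxyv)$ with respect to $(x,y)$
generate $\Delta(L)$. Writing $uxyv$ as $u \cdot x \cdot yv$ and as
$ux \cdot y \cdot v$, we see that they lie in $L * K$ and in $K * L$.
These two fields are linearly disjoint over $L * L$, so the claim
follows.

\smallskip

2) Thus $\Delta$ defines a dominant associative rational law on a
variety $V$ with function field $L$. We show that it is a birational
group law.

Let $t = (t_1,\dots,t_d)$ be a transcendence basis of $L$. Suppose that
there is a non-trivial relation $\sum_\nu c_\nu(x)\, t^\nu(xy) = 0$ with
$c_\nu \in K$. Choose a valuation ring $R$ of $K$ that dominates $\cO$,
with residue field $\kappa$. We may assume that all $c_\nu$ lie in $R$
and that one of them is a unit. The localization of $R \otimes K$ at the
kernel of $R \otimes K \to \kappa \otimes K$ dominates
$\cO_{M \times M,(1,\eta)}$, where $t_i(xy)$ is regular with value
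$t_i(y)$. Reduction gives $\sum \bar c_\nu \otimes t^\nu = 0$ in
$\kappa \otimes K$, which is impossible.

So left multiplication by the generic point of $V$ is a dominant
rational self-map of $V_L$, of some finite degree $n$. The product of
two independent generic points is generic, so associativity gives
$n = n^2$. Hence this map is birational. The same holds on the right.
By Weil's theorem \cite[5.1, Thm.~5]{BLR90}, $L$ is the function field
of a smooth connected algebraic group $G_L$ whose product induces
$\Delta$.

\smallskip

3) We claim that $\cO \cap L = \cO_{G_L,1}$, and that $\cO$ dominates
this ring. Let $\psi : M \dashrightarrow G_L$ be the rational map given
by $L \subseteq K$. Then $\psi(y) = \psi(x)^{-1} \psi(xy)$. The
right-hand side is defined at $(\eta,1)$, and sends that point to $1$.
By (a), $\cO$ dominates $\cO_{G_L,1}$.

Conversely, let $f \in \cO \cap L$. Choose a finitely generated
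subalgebra $R \subseteq \cO$, put $Y := \Spec R$, and let $o \in Y$ be
the image of $1$. For $R$ large enough, $\psi$ induces a dominant
morphism $Y \to G_L$, and $\Delta(f)$ lies in $\cO_{Y \times Y,(o,o)}$.
Let $Y^\circ \subseteq Y$ be a dense open subset on which $\psi$ is
flat. The morphism
$$
Y \times Y \to G_L, \quad (x,y) \mapsto \psi(x)\psi(y)
$$
is flat on $(Y^\circ \times Y) \cup (Y \times Y^\circ)$, hence outside a
closed subset of codimension at least $2$.

Write $f = a/b$ with $a,b$ coprime in the factorial ring $\cO_{G_L,1}$.
If $b(1) = 0$, then $\Delta(b)$ lies in a prime of height $1$ of
$\cO_{Y \times Y,(o,o)}$. So does $\Delta(a) = \Delta(f)\Delta(b)$. By
flatness, the preimage of that prime in $\cO_{G_L,1}$ has height at most
$1$. It contains both $a$ and $b$, a contradiction. Hence $b$ is a unit,
and the claim is proved.

\smallskip

4) The fields $L_\Phi$ form a directed family with union $K$. So $\cO$
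is the directed union of the rings $\cO_{G_L,1}$. For $L \subseteq L'$,
the rational map $G_{L'} \dashrightarrow G_L$ is multiplicative, hence a
homomorphism. Therefore the inversions of the groups $G_L$ define an
automorphism $\iota$ of $\cO$.

Put $\xi' := \xi \circ \Spec(\iota)$. The point $\xi\xi'$ sends the
closed point to $1$, so it corresponds to a local endomorphism of $\cO$.
On each $\cO_{G_L,1}$, this endomorphism is
$f \mapsto f(gg^{-1}) = f(1)$. Thus $\xi\xi' = 1$, and likewise
$\xi'\xi = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
(i) By Proposition \ref{prop:local}, $\eta$ is a unit. So $M$ is
separated by Lemma \ref{lem:sep}. The proposition also gives a section
of the monomorphism $\Spec \cO_{G,1} \to \Spec \cO$, which is therefore
an isomorphism. Extending $\bk$ and translating, we see that $G \to M$
is flat at every point. A flat monomorphism is injective and induces
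isomorphisms on local rings. Hence $G$ is integral, with function field
$K$. It is quasi-compact, because the product $U \times U \to G$ is
surjective for any non-empty affine open subset $U$ of $G$.

\smallskip

(ii) Write $G = \varprojlim G_i$ as in the introduction. We first show
that each homomorphism $\beta_i : G \to \cA(G_i)$, viewed as a rational
map on $M$, is a morphism. We use the following result
\cite[Thm.~3]{Br10}: \emph{if a connected algebraic group acts on a
normal variety with an open orbit, then every rational map from that
variety to an abelian variety is a morphism.}

Let $U \subseteq M$ be a non-empty affine open subset, and $X := GU$.
The action $G \times M \to M$ is an open map, as it differs from the
projection by an automorphism. So $X$ is open. It is also
quasi-compact, separated and $G$-stable, and it contains $G$.

By Proposition \ref{prop:action}, $X$ has a $G$-equivariant model $Z$
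which is separated, and so large that $\bk(Z)$ contains
$\beta_i^*\, \bk(\cA(G_i))$. Then $Z$ is a variety, and $G$ acts on it
through some $G_j$. This action lifts to the normalization
$\widetilde Z$. Since $X$ is normal, $X \to Z$ lifts to a dominant
equivariant morphism $X \to \widetilde Z$. The image of $1$ has a dense
orbit, because $G$ is dense in $X$. By the result just quoted, the
rational map $\widetilde Z \dashrightarrow \cA(G_i)$ induced by
$\beta_i$ is a morphism. So $\beta_i$ is defined on $X$, and hence on
all of $M$.

Passing to the limit, we obtain $\alpha_M : M \to \cA(G)$. It is a
homomorphism, since $G \times G$ contains the generic point of the
integral scheme $M \times M$. Put $N := \alpha_M^{-1}(0)$. The map
$(g,n) \mapsto (g,gn)$ is an isomorphism
$$
G \times N \cong G \times_{\cA(G)} M
= \varprojlim G_i \times_{\cA(G_i)} M.
$$
As $\alpha_G$ is a $G_{\aff}$-torsor, it follows that $\alpha_M$ is
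faithfully flat and that $M \cong G \times^{G_{\aff}} N$.

Each $G_i \times_{\cA(G_i)} M$ is a torsor over $M$ under the smooth
connected affine group $(G_i)_{\aff}$, hence is normal and integral. A
filtered colimit of normal domains is a normal domain, so $G \times N$
is normal and integral. By faithfully flat descent, so is $N$. The same
then holds for every fiber of $\alpha_M$, which becomes isomorphic to a
base change of $N$ after a field extension.

By flatness, the generic point $(g,n)$ of $G \times N$ maps to the
generic points of both $M$ and $N$. So $gn$ is a unit, and the generic
point $n$ of $N$ lies in $G_{\aff}$. Thus $N = M_{\aff}$.

\smallskip

(iii) If $\alpha_M$ is affine, then $M$ is quasi-compact, since $\cA(G)$
is. Conversely, let $M$ be quasi-compact. By (i) and Theorem
\ref{thm:main}, there is an affine homomorphism $\gamma$ from $M$ to an
abelian variety $A$. Its restriction to $G$ factors through some $G_i$,
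hence through $\cA(G_i)$. By density, $\gamma = \gamma' \circ \alpha_M$
for a morphism $\gamma' : \cA(G) \to A$. As $\gamma$ is affine and
$\gamma'$ is separated, $\alpha_M$ is affine.
\end{proof}

\end{document}
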